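\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cb}{{\mathbb{C}}}
\newcommand{\Bf}{{\mathfrak B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On Eigenvectors and Conjugacy of MASAs in the Cuntz Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conti, Hong and Szyma\'nski that if a Bogolubov automorphism
of $\OO_n$ moves the standard MASA $\D_n$, then no non-zero element of $\OO_n$ intertwines $\D_n$ with
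its image. The reason is that, in a suitable representation, $\D_n$ has a basis of eigenvectors while
its image has no eigenvector at all. The same argument applies to graph $C^*$-algebras.
\end{abstract}

\noindent {\bf MSC 2020}: 46L40


\section{Introduction}

The purpose of this note is to give an elementary explanation of the fact that two MASAs of the Cuntz
algebra $\OO_n$, \cite{Cun}, can be conjugate without being inner conjugate. Answering a question of
Cuntz, Conti, Hong and Szyma\'nski proved in \cite[Theorem 3.7]{CHS} that if a unitary $n\times n$
matrix $z$ does not normalize the diagonal matrices and $\lambda_z$ is the corresponding Bogolubov
automorphism, then $a=0$ is the only solution in $\OO_n$ of the equation $\lambda_z(\D_n)a=a\D_n$.

We know of three earlier arguments. The original one, \cite{CHS}, reduces the problem to the core
UHF-subalgebra, shows that $a^*a\in\D_n$ by means of a lemma on positive intertwiners, and reaches a
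contradiction through finite dimensional approximation. The theorem was extended to graph algebras in
\cite{HHS1,HHMS}. The proof by Hayashi, Hong, Mikkelsen and Szyma\'nski,
\cite[Lemma 1 and Theorem 2]{HHMS}, which is the shortest of the three, streamlines the estimates with
a central sequence. It still needs the lemma on positive intertwiners, the approximation, and a
reduction to the core, now by Fourier coefficients of the gauge action. Finally, Hayashi, Hong and
Szyma\'nski, \cite[Theorem 3.3]{HHS2}, excluded unitary intertwiners by $2$-norm estimates modelled on
Popa's intertwining-by-bimodules technique.

The proof given here has none of these steps. We let $\OO_n$ act on a Hilbert space in which $\D_n$ is
diagonal and $\lambda_z(\D_n)$ has no eigenvectors, Lemma \ref{noeigenvector}. An intertwiner sends
each basis vector either to an eigenvector of $\lambda_z(\D_n)$ or to zero, and so it vanishes,
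Theorem \ref{main}. The only outside result used is the simplicity of $\OO_n$. Moreover, one inclusion
between $\lambda_z(\D_n)a$ and $a\D_n$ is enough. In Section 4 we check that the theorem on graph
algebras follows in the same way.

Our tools are familiar from representation theory. The representations we use are permutative in the
sense of Bratteli and Jorgensen, \cite{BJ}, and rotations of permutative representations by Bogolubov
automorphisms appear in the work of Kawamura, \cite{K}. Eigenvectors of $\D_n$ correspond to the atoms
studied by Dutkay, Haussermann and Jorgensen, and Lemma \ref{noeigenvector} is a close relative of
their restrictions on atoms in \cite[Section 3]{DHJ}, and of the link between representations of
$\OO_n$ and product measures in \cite{DJ}. A bound which decays geometrically in the number of
occurrences of certain letters, as (\ref{product}) below does, is also used in
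\cite[Lemma 3.1]{HHS2}, where it is averaged against a trace. What appears to be new is the
observation that comparing eigenvectors in a single representation settles the conjugacy problem.


\section{Notation and preliminaries}

Fix an integer $n\geq 2$. The Cuntz algebra $\OO_n$ is the universal $C^*$-algebra generated by
$S_1,\ldots,S_n$ subject to the relations $S_j^*S_j=1$ and $\sum_{j=1}^n S_jS_j^*=1$. It is simple,
\cite{Cun}. Let $W_n^k$ be the set of words of length $k$ in the letters $1,\ldots,n$. For
$\mu\in W_n^k$ put $S_\mu=S_{\mu_1}\cdots S_{\mu_k}$ and $P_\mu=S_\mu S_\mu^*$. The defining relations
give
\begin{equation}\label{partition}
\sum_{\mu\in W_n^k}P_\mu=1, \;\;\; k\geq 1.
\end{equation}
The projections $P_\mu$, with $\mu$ of arbitrary length, generate the diagonal MASA $\D_n$.

We identify $\F_n^1=\operatorname{span}\{S_iS_j^*\}$ with $M_n(\Cb)$, writing
$z=\sum_{i,j}z_{ij}S_iS_j^*$, and we let $\D_n^1$ be the subalgebra of diagonal matrices. Its normalizer
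$\N_{\F_n^1}(\D_n^1)$ in the unitary group $\U(\F_n^1)$ consists of the monomial unitaries, those with
exactly one non-zero entry in each row. The Bogolubov automorphism associated with $z\in\U(\F_n^1)$ is
defined by
$$ \lambda_z(S_j)=zS_j=\sum_{i=1}^n z_{ij}S_i, $$
and we have $\lambda_w\lambda_z=\lambda_{wz}$.

Given a letter $i$, let $Y_i$ be the set of infinite words $x=x_1x_2\ldots$ in which $i$ occurs
infinitely often, and let $\{\delta_x : x\in Y_i\}$ be the standard orthonormal basis of $\ell^2(Y_i)$.
Since $Y_i$ is the disjoint union of the sets $jY_i$, $j=1,\ldots,n$, the formula
$$ S_j\delta_x=\delta_{jx} $$
defines a representation of $\OO_n$ on $\ell^2(Y_i)$. It is faithful because $\OO_n$ is simple, and we
omit it from the notation. The vector $P_\mu\delta_x$ equals $\delta_x$ if $x$ begins with $\mu$, and
$0$ otherwise. Therefore
\begin{equation}\label{diagonal}
\D_n\delta_x\subseteq\Cb\delta_x, \;\;\; x\in Y_i.
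\end{equation}


\section{Conjugacy of MASAs}

We first choose the letter $i$ so that $\lambda_z(\D_n)$, in contrast with (\ref{diagonal}), has no
eigenvector in $\ell^2(Y_i)$.

\begin{lemma}\label{noeigenvector}
For each $z\in\U(\F_n^1)\setminus\N_{\F_n^1}(\D_n^1)$ there is a letter $i$ such that $\xi=0$ is the
only vector in $\ell^2(Y_i)$ with $\lambda_z(\D_n)\xi\subseteq\Cb\xi$.
\end{lemma}
{\em Proof.}
The rows of $z$ are unit vectors and $z$ is not monomial, so there is an $i$ with
$c:=\max_j|z_{ij}|<1$. For $x\in Y_i$, let $N_k(x)$ be the number of occurrences of $i$ among
$x_1,\ldots,x_k$. We have $\lambda_z(S_j)^*\delta_x=\overline{z_{x_1j}}\,\delta_{x_2x_3\ldots}$.
Applying this $k$ times, we get for every $\mu\in W_n^k$
\begin{equation}\label{product}
\|\lambda_z(P_\mu)\delta_x\| = \|\lambda_z(S_\mu)^*\delta_x\|
 = |z_{x_1\mu_1}\cdots z_{x_k\mu_k}| \leq c^{N_k(x)}.
\end{equation}
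Now let $\lambda_z(\D_n)\xi\subseteq\Cb\xi$. Then each projection $\lambda_z(P_\mu)$ sends $\xi$ to
$\xi$ or to $0$. By (\ref{partition}), for every $k$ there is a $\mu\in W_n^k$ with
$\lambda_z(P_\mu)\xi=\xi$, and hence
$$ |\la\xi,\delta_x\ra| = |\la\xi,\lambda_z(P_\mu)\delta_x\ra| \leq c^{N_k(x)}\|\xi\|, \;\;\; x\in Y_i. $$
Since $N_k(x)\to\infty$ as $k\to\infty$, all coordinates of $\xi$ vanish.
\hfill$\Box$

\medskip
The next statement contains \cite[Theorem 3.7]{CHS}, where equality is assumed in place of inclusion.

\begin{theorem}\label{main}
Let $z\in\U(\F_n^1)\setminus\N_{\F_n^1}(\D_n^1)$. Then $a=0$ is the only element of $\OO_n$ with
$\lambda_z(\D_n)a\subseteq a\D_n$. Consequently, $\lambda_z(\D_n)\neq u\D_nu^*$ for every unitary
$u\in\OO_n$.
\end{theorem}
{\em Proof.}
Take $i$ from Lemma \ref{noeigenvector}. If $\lambda_z(\D_n)a\subseteq a\D_n$, then (\ref{diagonal})
gives
$$ \lambda_z(\D_n)\,a\delta_x \subseteq a\D_n\delta_x \subseteq \Cb\, a\delta_x, \;\;\; x\in Y_i. $$
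Thus $a\delta_x=0$ for all $x\in Y_i$, and $a=0$ since the representation is faithful. A unitary $u$
with $\lambda_z(\D_n)=u\D_nu^*$ would be a non-zero solution of $\lambda_z(\D_n)u=u\D_n$.
\hfill$\Box$

\medskip
The family of MASAs from \cite[Corollary 3.8]{CHS} is obtained at once.

\begin{corollary}\label{family}
For $z,w\in\U(\F_n^1)$, the MASAs $\lambda_z(\D_n)$ and $\lambda_w(\D_n)$ are inner conjugate if and
only if $w^*z\in\N_{\F_n^1}(\D_n^1)$. Hence the MASAs conjugate to $\D_n$ fall into uncountably many
inner conjugacy classes.
\end{corollary}
{\em Proof.}
Applying $\lambda_{w^*}$, we may assume that $w=1$. If $z$ is monomial, then $\lambda_z$ permutes the
projections $P_\mu$ and $\lambda_z(\D_n)=\D_n$. Otherwise Theorem \ref{main} applies. Finally, the coset
space $\U(\F_n^1)/\N_{\F_n^1}(\D_n^1)$ is a manifold of dimension $n^2-n>0$.
\hfill$\Box$

\begin{remark}\rm
The opposite inclusion $a\D_n\subseteq\lambda_z(\D_n)a$ also forces $a=0$. Indeed, taking adjoints and
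applying $\lambda_{z^*}$ turns it into $\lambda_{z^*}(\D_n)b\subseteq b\D_n$ with
$b=\lambda_{z^*}(a^*)$, and $z^*$ is not monomial either.
\end{remark}

\begin{remark}\rm
One cannot replace $Y_i$ in Lemma \ref{noeigenvector} by the set of all infinite words. For example, if
$n=3$ and $z=1\oplus v$ with $v\in U(2)$ not monomial, then $\delta_{111\ldots}$ is an eigenvector of
both $\D_3$ and $\lambda_z(\D_3)$.
\end{remark}


\section{The case of graph algebras}

We conclude by deriving \cite[Theorem 2]{HHMS}, again with an inclusion in place of equality.

Let $E=(E^0,E^1,r,s)$ be a finite directed graph in which every cycle has an exit and which is
transitive, meaning that there is a path of positive length from any vertex to any vertex. The algebra
$C^*(E)$ is the universal $C^*$-algebra generated by mutually orthogonal projections $P_v$, $v\in E^0$,
and partial isometries $S_e$, $e\in E^1$, with $S_e^*S_e=P_{r(e)}$ and $P_v=\sum_{s(e)=v}S_eS_e^*$.
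Under our assumptions it is simple, \cite[Proposition 5.1]{BPRS}. For a path $\mu$ we define $S_\mu$ and
$P_\mu$ as before. The projections $P_\mu$ generate the diagonal $\D_E$, and those with $\mu$ of a fixed
length sum to $1$. We put $\D_E^1=\operatorname{span}\{P_e : e\in E^1\}$.

Let $\Bf$ be the span of the elements $S_eS_f^*$ with $s(e)=s(f)$ and $r(e)=r(f)$. A unitary
$z=\sum_{e,f}z_{ef}S_eS_f^*$ in $\Bf$ corresponds to a unitary matrix indexed by $E^1$ whose entries
vanish at all other pairs $(e,f)$. It determines a quasi-free automorphism by $\lambda_z(P_v)=P_v$ and
$\lambda_z(S_f)=zS_f=\sum_e z_{ef}S_e$.

\begin{theorem}\label{graph}
Let $z\in\U(\Bf)$ satisfy $z\D_E^1z^*\neq\D_E^1$. Then $a=0$ is the only element of $C^*(E)$ with
$\lambda_z(\D_E)a\subseteq a\D_E$.
\end{theorem}
{\em Proof.}
The matrix $z$ is not monomial, so there is an edge $g$ with $c:=\max_f|z_{gf}|<1$. Let $Y$ be the set
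of infinite paths in which $g$ occurs infinitely often. It is non-empty by transitivity. On $\ell^2(Y)$,
let $P_v$ be the projection onto the closed span of the $\delta_x$ with $s(x_1)=v$, and let
$S_e\delta_x$ be $\delta_{ex}$ if $r(e)=s(x_1)$ and $0$ otherwise. This defines a representation of
$C^*(E)$, faithful by simplicity, in which $\D_E\delta_x\subseteq\Cb\delta_x$ and
$\lambda_z(S_f)^*\delta_x=\overline{z_{x_1f}}\,\delta_{x_2x_3\ldots}$. Thus (\ref{product}) holds for
all paths $\mu$ of length $k$, with $N_k(x)$ counting the occurrences of $g$.

Suppose $\lambda_z(\D_E)a\subseteq a\D_E$, and put $\xi=a\delta_y$ for a $y\in Y$. Then
$\lambda_z(\D_E)\xi\subseteq\Cb\xi$, so for every $k$ there is a path $\mu$ of length $k$ with
$\lambda_z(P_\mu)\xi=\xi$. By (\ref{product}), $|\la\xi,\delta_x\ra|\leq c^{N_k(x)}\|\xi\|\to 0$ for each
$x\in Y$. Hence $a\delta_y=0$ for all $y\in Y$, and $a=0$.
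\hfill$\Box$


\begin{thebibliography}{99}

\bibitem{BPRS} T. Bates, D. Pask, I. Raeburn and W. Szyma\'nski,
{\em The $C^*$-algebras of row-finite graphs},
New York J. Math. {\bf 6} (2000), 307--324.

\bibitem{BJ} O. Bratteli and P. E. T. Jorgensen,
{\em Iterated function systems and permutation representations of the Cuntz algebra},
Mem. Amer. Math. Soc. {\bf 139} (1999), no. 663.

\bibitem{CHS} R. Conti, J. H. Hong and W. Szyma\'nski,
{\em On conjugacy of MASAs and the outer automorphism group of the Cuntz algebra},
arXiv:1308.3840.

\bibitem{Cun} J. Cuntz,
{\em Simple $C^*$-algebras generated by isometries},
Commun. Math. Phys. {\bf 57} (1977), 173--185.

\bibitem{DHJ} D. E. Dutkay, J. Haussermann and P. E. T. Jorgensen,
{\em Atomic representations of Cuntz algebras},
arXiv:1311.5265.

\bibitem{DJ} D. E. Dutkay and P. E. T. Jorgensen,
{\em Monic representations of the Cuntz algebra and Markov measures},
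arXiv:1401.2186.

\bibitem{HHMS} T. Hayashi, J. H. Hong, S. E. Mikkelsen and W. Szyma\'nski,
{\em On conjugacy of subalgebras of graph $C^*$-algebras},
arXiv:2003.02120.

\bibitem{HHS1} T. Hayashi, J. H. Hong and W. Szyma\'nski,
{\em On conjugacy of MASAs in graph $C^*$-algebras},
arXiv:1604.07105.

\bibitem{HHS2} T. Hayashi, J. H. Hong and W. Szyma\'nski,
{\em On conjugacy of subalgebras in graph $C^*$-algebras. II},
arXiv:2201.08009.

\bibitem{K} K. Kawamura,
{\em Generalized permutative representations of Cuntz algebras},
arXiv:math/0505101.

\end{thebibliography}

\end{document}
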